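\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\i}{\mathfrak{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\oF}{\overline F}
\def\Var{{\mathbf{Var\,}}}
\def\E{\mathbb{E}}
\def\p{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Strong approximation of arbitrary sums, trimmed sums, and
St.~Petersburg sums by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every real random walk $S_n$ with step $X$ there is a L\'evy
process $L$ such that $S_n - L(n) = o(b_n)$ a.s.\ can be achieved whenever
$\sum_n \p\{|X|>b_n\}^2<\infty$. The sequence $b_n$ is subject to mild
monotonicity conditions, but the distribution of $X$ is arbitrary. In particular,
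a finite moment of any order $p>0$ gives the error $o(n^{1/(2p)})$, the square
root of the Koml\'os--Major--Tusn\'ady rate. The same holds for lightly trimmed
sums, and the condition on the tail cannot be weakened. For the St.~Petersburg
game and its semistable limit process we obtain the exact test
$\sum_n b_n^{-2}<\infty$, while for locally subexponential laws with almost
decreasing local probabilities the error $O(\ln n)$ is attained.

\noindent
\textit{Keywords:} Strong approximation; L\'evy process; St.~Petersburg sum;
Trimmed sum; Semistable law \\
\noindent \textit{MSC 60F15, MSC 60F17, MSC 60E07}
\end{abstract}

\section{Introduction} \label{sect:intro}

In the St.~Petersburg game a fair coin is thrown until the first head, and the
player receives $2^k$ ducats when $k$ throws were needed. Thus the gain $X$
satisfies $\p\{X=2^k\}=2^{-k}$, $k\geq 1$. Take independent copies
$X_1,X_2,\ldots$ of $X$, arrange the first $n$ of them as
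$X_{1n}\geq\ldots\geq X_{nn}$, and write
\[
S_n=\sum_{k=1}^n X_k \quad\text{and}\quad S_{n,r}=\sum_{k=r+1}^n X_{kn}
\]
for the sum and the $r$-trimmed sum. Martin-L\"of \cite{ML} proved that
$S_{2^k}/2^k-k$ converges in distribution to $W(1)$, where $W$ is the semistable
L\'evy process given by
\begin{equation} \label{eq:W}
\ln \E e^{\i t W(1)} = \sum_{j\leq 0} 2^{-j}\big(e^{\i t2^j}-1-\i t2^j\big)
+\sum_{j\geq 1} 2^{-j}\big(e^{\i t2^j}-1\big).
\end{equation}
Along the whole sequence there is no limit law, but the distribution functions
of $S_n$ and $W(n)$ merge; see Cs\"org\H{o} \cite{Cs02}. Berkes, Gy\"orfi and
Kevei \cite{BGK} found the subsequential limits of the trimmed sums. They also
determined the tail of $S_{n,r}$ for fixed $n$, which has order $x^{-(r+1)}$. So
the removal of the largest term squares the tail.

The closeness of $S_n$ and $W(n)$ can be realized pathwise. This was shown by
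Berkes \cite{B17}, who later \cite{B19} reduced the error to
\begin{equation} \label{eq:Berkes}
S_n-W(n)=O\big(\sqrt n\,(\ln n)^{1+\delta}\big)\quad\text{a.s., for any }
\delta>0.
\end{equation}
Coupling arguments for such sums go back to L\'evy; see \cite{B16}.

Thus a random walk without a limit law may still follow a L\'evy process very
closely. It is natural to ask whether every random walk does so, and how closely.
From now on $X$ has an arbitrary distribution $F$ on $\R$, and we put
\[
\oF(x)=\p\{|X|>x\},\qquad X_\wedge=\min\{|X_1|,|X_2|\},
\]
so that $\p\{X_\wedge>x\}=\oF(x)^2$. For a single $n$ the answer is classical. By
Kolmogorov \cite{Kol} the distribution function of $S_n$ is close to an infinitely
divisible one, uniformly in $F$, and Arak \cite{Arak} found the exact rate.

For the whole path the theory has been built around the limit laws. If $X$ has
finite variance and $B$ is a suitable Brownian motion with drift, then
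$S_n-B(n)=o(\sqrt{n\ln\ln n})$ a.s.\ by Strassen \cite{Str}, and Major \cite{Maj}
showed that in general this cannot be improved. For $p>2$, by Koml\'os, Major and
Tusn\'ady \cite{KMT} and Major \cite{Maj}, one can achieve
\begin{equation} \label{eq:KMT}
S_n-B(n)=o(n^{1/p})\ \text{ a.s.}\quad\text{if and only if}\quad \E|X|^p<\infty,
\end{equation}
and an exponential moment gives the error $O(\ln n)$. For Gaussian approximation
with infinite variance we refer to Einmahl \cite{Ein}, and for stable domains of
attraction to Stout \cite{Stout} and to Berkes and Dehling \cite{BD}. We are not
aware of an earlier result with a sharp rate which applies to all distributions.

Here we prove such a result. For every $F$ there is a L\'evy process $L$ such
that, for regular sequences $b_n$, one can achieve
\begin{equation} \label{eq:main}
S_n-L(n)=o(b_n)\ \text{ a.s.}\quad\text{whenever}\quad
\sum_{n=1}^\infty \oF(b_n)^2<\infty .
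\end{equation}
The moment condition in (\ref{eq:KMT}) is the convergence of the same series
without the square. In other words, the error is governed by the tail of a
1-trimmed sum. Even within the classical range this halves the number of moments
needed; for instance, finite variance alone gives the error $o(n^{1/4})$.

Rates well above $\sqrt n$ can be reached by matching the increments one by one.
But then the error is itself a random walk, so it cannot be $o(\sqrt n)$ unless it
vanishes. Our method is different. We construct an infinitely divisible variable
which has the same conditional mean as $X$, given a common label. The two
remainders have tails of order $\oF^2$, and their variances agree on each scale.
We then approximate the sums of both remainders by the same Gaussian walks, chosen
independently of the labels.

Section \ref{sect:general} contains this construction. Theorem \ref{th:moment} is
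a moment inequality for the error, which is uniform in $F$ and $n$, and Theorem
\ref{th:as} is the precise form of (\ref{eq:main}), for trimmed sums as well. In
Section \ref{sect:subexp} we show that local subexponentiality leads to the error
$O(\ln n)$, even without a finite mean. Section \ref{sect:stp} returns to
St.~Petersburg games. By Theorem \ref{th:lower} the condition in (\ref{eq:main})
is necessary for all of them, and Theorem \ref{th:stp} replaces
(\ref{eq:Berkes}) by an exact test.

\section{Approximation of the sum and the trimmed sum} \label{sect:general}

We denote by $c$ and $C$ positive constants which may change from line to line.
Until the end of Subsection \ref{sub:moment} they are absolute, and $C_p$ depends
on $p$ only. For two sequences of length $n$ put
\[
\Delta(\zeta,\xi)=\max_{k\leq n}\bigg|\sum_{i=1}^k(\zeta_i-\xi_i)\bigg|.
\]
We freely glue couplings along a common marginal \cite[Chapter 1]{Vil}. In
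particular, i.i.d.\ infinitely divisible variables can always be completed to a
L\'evy process having them as unit increments.

\subsection{Coupling of conditionally centered sums}

We need two theorems of Sakhanenko \cite{Sa84,Sa85}; see also the survey
\cite{Zai}. Let $\zeta_1,\ldots,\zeta_n$ be independent and centered, with finite
variances. For any $q>2$ they can be coupled with independent centered normal
variables $\xi_i$, with $\E\xi_i^2=\E\zeta_i^2$, so that
\begin{equation} \label{eq:Sakh1}
\E\Delta(\zeta,\xi)^q\leq C_q\sum_{i=1}^n\E|\zeta_i|^q .
\end{equation}
If $|\zeta_i|\leq\tau$ for all $i$, then there is also such a coupling with
\begin{equation} \label{eq:Sakh2}
\E\exp\{c\,\Delta(\zeta,\xi)/\tau\}\leq 1+\sqrt n .
\end{equation}
These results may be applied conditionally, because optimal couplings can be
chosen as measurable functions of the marginals \cite[Corollary 5.22]{Vil}.

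The point of the next lemma is that the Gaussian variables are independent of the
conditioning variables.

\begin{lemma} \label{lemma:cond}
Let $(\omega_i,A_i)$, $1\leq i\leq n=2^m$, be independent copies of a random
vector $(\omega,A)$ with $\E[A|\omega]=0$ and $\E[A^2|\omega]\leq\tau^2$. For any
$q>2$ one can construct i.i.d.\ $\mathrm N(0,\E A^2)$ variables
$\xi'_1,\ldots,\xi'_n$, independent of $(\omega_1,\ldots,\omega_n)$, such that
\begin{equation} \label{eq:cond1}
\E\Delta(A,\xi')^q\leq C_q\, n\left(\E|A|^q+\tau^{q-2}\E A^2\right).
\end{equation}
If $A$ is bounded, then such variables can also be constructed so that
\begin{equation} \label{eq:cond2}
\p\{\Delta(A,\xi')>Km\}\leq 2/n,
\end{equation}
where $K$ depends only on the law of $(\omega,A)$.
\end{lemma}

\begin{proof}
We may assume that $\tau=1$ and $\rho=\E A^2>0$. Put $v_i=\E[A_i^2|\omega_i]$.
Applying (\ref{eq:Sakh1}) or (\ref{eq:Sakh2}) conditionally, we replace the $A_i$,
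with an admissible error, by variables $\xi_i$ which are independent and
$\mathrm N(0,v_i)$ given the $\omega$'s. It remains to couple $\xi$ with $\xi'$.

We first describe a dyadic scheme, in which the bound $v_i\leq1$ is not used. For
$I\subset I_*=\{1,\ldots,n\}$ let $V(I)$, $T(I)$, $T'(I)$ be the sums of $v_i$,
$\xi_i$, $\xi_i'$ over $I$, and let $M(I)=V(I)-\rho|I|$. For a dyadic interval $I$
with halves $I',I''$ abbreviate $V=V(I)$, $V'=V(I')$, $V''=V(I'')$. With the
convention $0/0=0$, define $\eta_*$ and $\eta_I$ by
\[
T(I_*)=\sqrt{V(I_*)}\,\eta_*,\qquad
T(I')-\frac{V'}{V}\,T(I)=\sqrt{\frac{V'V''}{V}}\,\eta_I .
\]
Where a square root vanishes we take a new independent standard normal variable.
Given the $\omega$'s, the left-hand sides are jointly normal and uncorrelated.
Hence the $\eta$'s are i.i.d.\ standard normal, and independent of the $\omega$'s.
Now define $\xi'$ through its Haar coefficients:
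\[
T'(I_*)=\sqrt{\rho n}\,\eta_*,\qquad T'(I')-T'(I'')=\sqrt{\rho|I|}\,\eta_I .
\]
Then $\xi'$ has the required law and independence. Put $D_*=(T-T')(I_*)$ and
$D_I=(T-T')(I')-(T-T')(I'')$. The Haar expansion of $\xi-\xi'$ gives
\begin{equation} \label{eq:Haar}
\bigg|\sum_{i=1}^k(\xi_i-\xi_i')\bigg|\leq|D_*|+\sum_{I\ni k}|D_I|,
\end{equation}
where
\[
D_I=\frac{V'-V''}{V}\,T(I)+\Big(2\sqrt{V'V''/V}-\sqrt{\rho|I|}\Big)\eta_I .
\]
Let $d=(|M(I')|+|M(I'')|)/\sqrt{\rho|I|}$. Then
$|V'-V''|/V\leq 2d/\sqrt{\rho|I|}$; this is obvious if the right-hand side is at
least 1, and otherwise $V\geq\rho|I|/2$. Since $4V'V''/V=V-(V'-V'')^2/V$, the
coefficient of $\eta_I$ is at most $2d$ in modulus. Therefore
\begin{equation} \label{eq:DI}
|D_I|\leq\frac{4M(I')^2+4M(I'')^2+T(I)^2}{\rho|I|}+\eta_I^2,\qquad
|D_*|\leq\frac{M(I_*)^2}{\rho n}+\eta_*^2 .
\end{equation}

We turn to (\ref{eq:cond1}). If $n\rho<1$, then $\E V(I_*)^{q/2}\leq C_qn\rho$ by
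Rosenthal's inequality. By Doob's inequality the maximal partial sums of $\xi$ and
of $\xi'$ both have $q$th moment at most $C_qn\rho$, which is enough. If
$n\rho\geq1$, choose a power of two $N\leq n$ with $1\leq N\rho<2$. Apply the
scheme to the sums of $v_i$ and of $\xi_i$ over consecutive blocks of length $N$,
and fill in $\xi'$ within the blocks by independent Gaussian bridges. A block sum
$\bar v$ of the $v_i$ satisfies $1\leq\E\bar v<2$ and $\E e^{\bar v}\leq e^4$. So
by (\ref{eq:DI}) and the Marcinkiewicz--Zygmund inequality, $\|D_*\|_q$ and all
$\|D_I\|_q$ are at most $C_q$. By (\ref{eq:Haar}) the maximal error at the ends of
the blocks has $L_q$ norm at most
\[
\|D_*\|_q+\sum_{l\geq1}\Big\|\max_{|I|=2^l}|D_I|\Big\|_q
\leq C_q\sum_{l\geq0}\Big(\frac{n}{N2^l}\Big)^{1/q}\leq C_q(n\rho)^{1/q}.
\]
Within each of the $n/N\leq n\rho$ blocks the maximal partial sums of $\xi$ and
$\xi'$ have $q$th moment at most $C_q$. This proves (\ref{eq:cond1}).

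For (\ref{eq:cond2}) we use the scheme without blocks. Fix $k$, let
$\{k\}=I_0\subset\ldots\subset I_m$ be the dyadic intervals containing $k$, and put
$K_0=I_0$, $K_s=I_s\setminus I_{s-1}$. By the Cauchy--Schwarz inequality, for $Z=M$
and for $Z=T$,
\[
2^{-l}Z(I_l)^2\leq C\sum_{s\leq l}2^{(s-l)/2}\,2^{-s}Z(K_s)^2 .
\]
Hence the right-hand side of (\ref{eq:Haar}) is at most
\[
\frac C\rho\sum_{s=0}^m\frac{M(K_s)^2}{2^s}
+\frac C\rho\sum_{s=0}^m\frac{T(K_s)^2}{2^s}
+\Big(\eta_*^2+\sum_{l=1}^m\eta_{I_l}^2\Big).
\]
Both $(v_i-\rho)$ and $(\xi_i)$ are i.i.d.\ sequences with moment generating
function at most $e^{t^2/2}$. So each of the three sums has $m+1$ independent terms
$Q$, with $\E e^{Q/4}\leq\sqrt2$. Consequently, for $m\geq1$, the expression exceeds
$Cm/\rho$ with probability at most $n^{-2}$. Summing over $k$ we get
(\ref{eq:cond2}).
\end{proof}

\begin{remark}
The use of Haar expansions to remove a random time change is due to Merlev\`ede
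and Rio \cite{MR}, who obtained a logarithmic bound for a Poisson clock. For us the
explicit dependence on $\E A^2$ in (\ref{eq:cond1}) is essential.
\end{remark}

\subsection{Construction of the L\'evy process}

Every distribution can be viewed as a St.~Petersburg game with random payoffs. Let
$a\in(0,1/4]$ be an absolute constant, to be fixed in the proof of Lemma
\ref{lemma:constr}. Put $a_0=1-a$, $a_j=a2^{-j}$ for $j\geq1$, and
\[
x_j=\inf\{x\geq0:\ \oF(x)\leq a2^{-j}\},\quad j\geq0 .
\]
Splitting according to the quantile of $|X|$, with randomization at the atoms, we
write $F=\sum_{j\geq0}a_jF_j$, where $F_j$ is a probability measure on
$[-x_j,x_j]$. Note that for $y\geq0$
\begin{equation} \label{eq:xj}
x_j>y\quad\text{if and only if}\quad a2^{-j}<\oF(y).
\end{equation}

We start with the termwise Poisson coupling. Let $N_j$, $j\geq1$, be Poisson
variables with means $\ln[(a_0+\ldots+a_j)/(a_0+\ldots+a_{j-1})]$, let $V_{j,i}$
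have law $F_j$, and let all of them be independent. If $J$ is the largest $j$ with
$N_j>0$, and $J=0$ when there is none, then $X=V_{J,1}$ has law $F$. The variable
$\widetilde Y=\sum_{j\geq1}\sum_{i\leq N_j}V_{j,i}$ is compound Poisson, and
\begin{equation} \label{eq:termwise}
|\widetilde Y-X|\leq\sum_{j\geq0}x_jR_j,\qquad \E R_j\leq C4^{-j},
\end{equation}
with the nonnegative integers $R_0=1$ and $R_j=N_j(N_j+N_{j+1}+\ldots-1)$.

The following refinement is the key to the paper. It keeps the factor $4^{-j}$,
and in addition it matches conditional means and variances.

\begin{lemma} \label{lemma:constr}
There exist $X$ with law $F$, an infinitely divisible $Y$, and a random vector
$\omega=(J,X^*)$, such that
\[
X=X^*+\sum_{j\geq0}A_j,\qquad Y=X^*+\sum_{j\geq0}B_j,
\]
with finitely many nonzero terms a.s. Given $\omega$, the $A_j$ are independent and
centered, and so are the $B_j$. For all $j\geq0$ and $p\geq1$
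\begin{equation} \label{eq:AB}
\E A_j^2=\E B_j^2,\quad \E[A_j^2+B_j^2\,|\,\omega]\leq Cx_j^2,\quad
\E|A_j|^p+\E|B_j|^p\leq C_p4^{-j}x_j^p .
\end{equation}
The L\'evy measure $\nu$ of $Y$ satisfies
\begin{equation} \label{eq:nu}
\nu\{x:|x|>4y\}\leq C\,\oF(y),\quad y>0 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract the mean of $F_0$ from $X$; at the end we add it back to $X$, $X^*$ and
$Y$. Now $F_0$ is centered, and $F_j$ is concentrated on $[-2x_j,2x_j]$.

First we extract some variance from $X$ on each level. For $j\geq1$ put
\[
F_{<j}=\frac{a_0F_0+\ldots+a_{j-1}F_{j-1}}{a_0+\ldots+a_{j-1}},\qquad
G_j=\frac{F_j+F_{<j}}2,\qquad w_j=a4^{-j},
\]
and let $g_j$ and $s_j^2$ be the first and second moments of $G_j$. As
$G_j-\frac38F_0$ is a nonnegative measure with mass $\frac58$ and first moment
$g_j$, we have $g_j^2\leq\frac58s_j^2$. The coefficient of $F_i$ in
$\sum_jw_jG_j$ is at most $a_i/4+2aa_i/9\leq a_i$. Hence
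\[
F=u_0F_0+\sum_{j\geq1}u_jF_j+\sum_{j\geq1}w_jG_j,\qquad 0\leq u_j\leq a_j .
\]
Generate $X$ from this mixture, and let $J$ be the index of the chosen term. Put
$X^*=0$, $X^*=X$, or $X^*=g_j$, according as this term is $u_0F_0$, $u_jF_j$ with
$j\geq1$, or $w_jG_j$. Let $A_j=(X-X^*)I(J=j)$. Given $\omega$ these variables are
centered, and only $A_J$ can be nonzero. Moreover $|A_j|\leq4x_j$, and for $j\geq1$
\begin{equation} \label{eq:gain}
\p\{A_j\neq0\}\leq w_j,\qquad \E A_j^2\geq\tfrac38\,a\,4^{-j}s_j^2 .
\end{equation}

Next we realize $\omega$ by Poisson variables. For $j\geq1$ we have
$\p\{J=j\}\leq2a_j$, thus $\p\{J\geq j\}\leq4a_j\leq1/2$, and
\[
\lambda_j:=\ln\frac{\p\{J\leq j\}}{\p\{J<j\}}\leq4a_j .
\]
Let $V_j$ have the conditional law of $X^*$ given $J=j$, and put
$\mu_j=\E[X^*|J<j]=\E[X|J<j]$. Since $F_j\leq2G_j$, we have $\E V_j^2\leq2s_j^2$.
The measure $\p\{X\in\cdot\,,\,J<j\}$ is at most $F_{<j}\leq2G_j$, so
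$\mu_j^2\leq4s_j^2$. Take independent Poisson$(\lambda_j)$ variables $N_j$ and,
independently of them, independent copies $V_{j,i}$ of $V_j$. We may assume that
\[
J=\max\{j:N_j>0\},\qquad X^*=V_{J,1},
\]
with $J=X^*=0$ if all $N_j$ vanish, because this pair has the law of $\omega$. With
$\kappa_j=\E[N_j-1\,|\,N_j\geq1]$ define
\begin{equation} \label{eq:cj}
c_j=\frac{\mu_j+\kappa_j\E V_j}{1+\kappa_j},\qquad
Y_j=\sum_{i=1}^{N_j}(V_{j,i}-c_j).
\end{equation}
Being a convex combination, $c_j$ satisfies $|c_j|\leq2\min\{s_j,x_j\}$.

We claim that $\sum_l\E[Y_l|\omega]=X^*$. This is clear on $\{J=0\}$. Suppose that
it holds on $\{J<j\}$. This event is independent of $Y_1,\ldots,Y_{j-1}$, and the
other $Y_l$ vanish on it, so $\sum_{l<j}\E Y_l=\mu_j$. Therefore on $\{J=j\}$
\[
\sum_l\E[Y_l|\omega]=X^*-c_j+\kappa_j(\E V_j-c_j)+\mu_j=X^*,
\]
and the claim follows by induction.

Put $B_j'=Y_j-\E[Y_j|\omega]$. Given $\omega$ these variables are independent, and
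$B_j'$ is a sum of $N$ independent copies of $V_j-c_j$, minus its mean. Here $N=0$
if $J<j$; $N$ is distributed as $N_j-1$ given $N_j\geq1$ if $J=j$; and $N=N_j$ if
$J>j$. In each case the $p$th moment of $N$ is at most $C_p\lambda_j$, so
\[
\E\big[|B_j'|^p\,\big|\,\omega\big]\leq C_p\,\lambda_j\,\E|V_j-c_j|^p\,I(J\geq j).
\]
Thus $B_j'$ satisfies the upper bounds in (\ref{eq:AB}), and
\begin{equation} \label{eq:loss}
\E (B_j')^2\leq C_0\,a^2\,4^{-j}s_j^2,
\end{equation}
where $C_0$ is absolute and does not depend on $a$. The bound (\ref{eq:loss}) is
quadratic in $a$, while (\ref{eq:gain}) is linear. Fix
$a=\min\{1/4,\,3/(8C_0)\}$. Then
\[
0\leq\E A_j^2-\E(B_j')^2\leq16\,w_jx_j^2 .
\]
Let $B_j''$ be a symmetric compound Poisson variable with jumps $\pm x_j$, whose
variance equals this difference; its rate is at most $16w_j$. Let $B_0$ be
$\mathrm N(0,\E A_0^2)$. Take these variables independent of each other and of
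everything else, and put $B_j=B_j'+B_j''$ for $j\geq1$. Then
$Y=B_0+\sum_{j\geq1}(Y_j+B_j'')$ is infinitely divisible, has the stated form, and
(\ref{eq:AB}) holds. Level $j$ contributes to $\nu$ a measure of mass at most
$C2^{-j}$ on $[-4x_j,4x_j]$, so (\ref{eq:nu}) follows from (\ref{eq:xj}).
\end{proof}

For the same reason (\ref{eq:nu}) holds for the L\'evy measure of $\widetilde Y$.

\begin{remark}
Representing the large terms by Poisson points is the idea of L\'evy (see
\cite{B16}) and of LePage, Woodroofe and Zinn \cite{LWZ}, and it is the basic tool
in \cite{BGK}. The shift in (\ref{eq:cj}), by roughly the mean of the smaller
values, is a discrete relative of the hazard rate transformation of Efron and
Johnstone \cite{EJ}.
\end{remark}

\subsection{Uniform moment bound} \label{sub:moment}

We combine the two lemmas. Fix $q>2$ and a power of two $n$, and draw independent
copies $\omega_1,\ldots,\omega_n$ of $\omega$. For each $j$ apply Lemma
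\ref{lemma:cond} to $(\omega,A_j)$ and to $(\omega,B_j)$. Since the variances are
equal, the joint law of the $\omega_i$ and the $\xi_i'$ is the same in the two
cases, so the two couplings can be glued. Do this conditionally independently for
different $j$, given the $\omega_i$. We obtain arrays $(A_{j,i})$ and $(B_{j,i})$,
and hence two i.i.d.\ sequences $(X_i)$ and $(Y_i)$ with the laws of $X$ and $Y$.
Writing $D_j=\Delta(A_{j,\cdot},B_{j,\cdot})$, we have
\begin{equation} \label{eq:block}
\Delta(X,Y)\leq\sum_{j\geq0}D_j,\qquad
\|D_j\|_s\leq C_q\,x_j\,(n4^{-j})^{1/s},\quad 1\leq s\leq q .
\end{equation}
Indeed, for $s=q$ this follows from (\ref{eq:cond1}) and (\ref{eq:AB}), and for
$s=1$ from $D_j\leq\sum_i(|A_{j,i}|+|B_{j,i}|)$. H\"older's inequality gives the
remaining values of $s$.

\begin{theorem} \label{th:moment}
For every distribution $F$ and every $p>0$ there is a L\'evy process $L$ such that,
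for each $n\geq1$, a suitable coupling satisfies
\[
\E\max_{k\leq n}|S_k-L(k)|^p\leq C_p\,n\,\E X_\wedge^p
\leq C_p\,n\big(\E|X|^{p/2}\big)^2 .
\]
The constant $C_p$ depends only on $p$.
\end{theorem}

\begin{proof}
The second inequality holds because $X_\wedge^2\leq|X_1X_2|$. Since
$\p\{X_\wedge\geq x_j\}\geq a^24^{-j}$, integration of the quantile function of
$X_\wedge$ gives
\begin{equation} \label{eq:minmoment}
\sum_{j\geq0}4^{-j}x_j^p\leq C\,\E X_\wedge^p .
\end{equation}
For $p<1$ take independent copies of the pair $(X,\widetilde Y)$. By
(\ref{eq:termwise}) and the subadditivity of $x^p$, the $p$th moment of the error
is at most $n\sum_jx_j^p\,\E R_j$, and (\ref{eq:minmoment}) applies.

For $p\geq1$ we may assume that $n$ is a power of two. Use (\ref{eq:block}) with
$q=3p$, and put $y_j=x_j(n4^{-j})^{1/p}$ and $s=2p/(p+1)$. Then
\[
\begin{split}
\E\Big(\sum_jD_j\Big)^p
&\leq p\sum_j\E\Big[D_j\Big(\sum_{i\leq j}D_i\Big)^{p-1}\Big]
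\leq p\sum_j\|D_j\|_s\Big(\sum_{i\leq j}\|D_i\|_{2p}\Big)^{p-1}\\
&\leq C_p\sum_jy_j\Big(\sum_{i\leq j}2^{(i-j)/p}y_i\Big)^{p-1}
\leq C_p\sum_jy_j^p,
\end{split}
\]
where the last step uses the inequalities of H\"older and Young. Now apply
(\ref{eq:minmoment}) again.
\end{proof}

Thus for i.i.d.\ summands $|X|$ may be replaced in Sakhanenko's inequality
(\ref{eq:Sakh1}) by the smaller of two independent copies, and the restriction on
the exponent disappears, once jumps are allowed in the approximating process.

\subsection{Almost sure approximation}

We consider positive sequences $b_n$ for which
\begin{equation} \label{eq:b}
b_n/n^\varepsilon\ \text{ is nondecreasing for some }\varepsilon>0 .
\end{equation}
Then $b_{kn}\geq k^\varepsilon b_n$, which has two consequences. First, for a
nonincreasing $h\geq0$ the convergence of $\sum_nh(Kb_n)$ does not depend on $K>0$.
Second, errors of order $o(b_n)$ on the blocks $(n,2n]$, $n=2^m$, add up to an error
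$o(b_N)$ at time $N$.

For a L\'evy process $L$ let $L_r(t)$ be $L(t)$ minus the $r$ largest positive jumps
up to time $t$, or minus all of them if there are fewer than $r$. We write
$\overline\nu(y)=\nu\{x:|x|>y\}$ for the tail of the L\'evy measure.

\begin{lemma} \label{lemma:trim}
Assume (\ref{eq:b}) and $\sum_n\overline\nu(b_n)^2<\infty$. If $S_n-L(n)=o(b_n)$
a.s., then $S_{n,r}-L_r(n)=o(b_n)$ a.s.\ for every $r\geq0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $k=\lceil\sqrt n\,\rceil$. Then
$\overline\nu(b_k)=O(n^{-1/4})$ and $b_k\ln n=o(b_n)$. By the Borel--Cantelli lemma,
a.s.\ for all large $n$ the interval $(n-1,n]$ contains at most one jump of modulus
above $\delta b_n$, at most four above $b_k$, and at most $\ln n$ above 1. The
increment without the jumps of modulus above 1 has exponential moments, so it is
$O(\ln n)$ a.s. Let $H_n$ be a jump of largest modulus in $(n-1,n]$, or 0 if there is
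none. As $\delta$ is arbitrary, $L(n)-L(n-1)-H_n=o(b_n)$, and all other jumps in the
interval are $o(b_n)$. In particular $\max_{i\leq n}|X_i-H_i|=o(b_n)$.

For fixed $l$ the sequence $X_{ln}$, $n\geq l$, is bounded from below. So it is within
$o(b_n)$ of the $l$th largest of the numbers $\max\{H_i,0\}$, $i\leq n$. This in turn
is within $o(b_n)$ of the $l$th largest positive jump up to time $n$. Sum over
$l\leq r$.
\end{proof}

\begin{theorem} \label{th:as}
For every distribution $F$ there is a L\'evy process $L$ with the following property.
If $b_n$ satisfies (\ref{eq:b}), $b_n/n$ is monotone, and
\begin{equation} \label{eq:series}
\sum_{n=1}^\infty\p\{|X|>b_n\}^2<\infty,
\end{equation}
then $(X_n)$ and $L$ can be coupled so that almost surely
\[
S_n-L(n)=o(b_n),\quad\text{and}\quad S_{n,r}-L_r(n)=o(b_n)\ \text{ for every }r\geq1.
\]
\end{theorem}

\begin{proof}
Let $L(1)$ have the law of $Y$ if $\E X_\wedge<\infty$, and the law of $\widetilde Y$
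otherwise. By (\ref{eq:nu}) and Lemma \ref{lemma:trim} it suffices to treat the
untrimmed sum.

Let $n_j=\min\{n:b_n\geq x_j\}$. By (\ref{eq:xj}),
\[
\sum_j4^{-j}(n_j-1)=\sum_n\ \sum_{j:\,x_j>b_n}4^{-j}\leq C\sum_n\oF(b_n)^2<\infty .
\]
So the numbers $t_j=\sum_{i\leq j}2^{j-i}n_i$ and $e_j=4^{-j}t_j$ satisfy
\[
t_{j+1}\geq2t_j,\qquad x_j\leq b_{t_j},\qquad \sum_je_j<\infty .
\]

Assume first that $\E X_\wedge<\infty$. If $b_n/n$ is nondecreasing, we may replace
$b_n$ by $nb_1$. Hence we may suppose that $b_n/n$ is nonincreasing. On the blocks
$(n,2n]$, $n=2^m$, use independently the couplings (\ref{eq:block}) with
$q=2+2/\varepsilon$, and denote the errors by $D_{j,n}$. For $t_j\leq n$
\[
\frac{\|D_{j,n}\|_q}{b_n}
\leq C_q\Big(\frac{t_j}n\Big)^\varepsilon\Big(\frac{ne_j}{t_j}\Big)^{1/q}
\leq C_q\,e_j^{1/q}\Big(\frac{t_j}n\Big)^{\varepsilon/2}.
\]
Subject to $t_j\leq n$, the factors $(t_j/n)^{\varepsilon/2}$ have bounded sums both
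in $j$ and in $n=2^m$. By the inequalities of Minkowski and H\"older,
\[
\sum_{n=2^m}\E\bigg(\frac1{b_n}\sum_{j:\,t_j\leq n}D_{j,n}\bigg)^q
\leq C\sum_{n=2^m}\ \sum_{j:\,t_j\leq n}e_j\Big(\frac{t_j}n\Big)^{\varepsilon/2}<\infty .
\]
Thus these levels contribute $o(b_n)$ a.s. For $t_j>n$ we have
$1/b_n\leq t_j/(nb_{t_j})$. So for any fixed $k$ and all large $n$
\[
\frac1{b_n}\sum_{j:\,t_j>n}D_{j,n}\leq
\frac1n\sum_{i\leq2n}\ \sum_{j\geq k}\frac{t_j}{b_{t_j}}\big(|A_{j,i}|+|B_{j,i}|\big).
\]
Apply the strong law of large numbers separately to the $A$'s and the $B$'s. By
(\ref{eq:AB}) the right-hand side has an a.s.\ limit not exceeding
$C\sum_{j\geq k}e_j$. Letting $k\to\infty$, we see that the error on $(n,2n]$ is
$o(b_n)$ a.s., as required.

Now let $\E X_\wedge=\infty$. Then (\ref{eq:series}) forces $b_n/n\uparrow\infty$. Take
independent copies of the coupling (\ref{eq:termwise}), with variables $R_{j,i}$ at
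step $i$. Given $\delta\in(0,1)$, the strong law yields $k$ such that a.s.
\[
\sum_{i\leq n}\sum_{j\geq k}t_jR_{j,i}\leq\delta n\quad\text{for all large }n .
\]
Every $j$ which contributes to this sum has $t_j\leq n$, hence
$x_j\leq b_{t_j}\leq t_jb_n/n$. So the levels $j\geq k$ contribute at most
$\delta b_n$ to the error. The levels $j<k$ contribute $O(n)=o(b_n)$, and the proof is
complete.
\end{proof}

The choice $b_n=n^{1/p}$ shows that, for every $p>0$, the error $o(n^{1/p})$ is
attainable if $\E X_\wedge^p<\infty$. In particular
\[
\E|X|^p<\infty\quad\text{allows}\quad S_n-L(n)=o\big(n^{1/(2p)}\big)\ \text{ a.s.},
\]
which should be compared with (\ref{eq:KMT}). No upper bound is imposed on the growth
of $b_n$, so distributions without any moments are covered too.

\section{Locally subexponential distributions} \label{sect:subexp}

If the tail is locally smooth, then the error need not depend on its size at all. Let
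$X\geq0$, and suppose that $f_k=\p\{k\leq X<k+1\}$ is positive for large $k$. We assume
that, as $k\to\infty$,
\begin{equation} \label{eq:subexp}
f_{k+1}\sim f_k,\qquad \sum_{i=0}^kf_if_{k-i}\sim2f_k,\qquad \sup_{i\geq k}f_i=O(f_k).
\end{equation}
That is, $(f_k)$ is subexponential and almost decreasing. This holds if $f_k$ is
regularly varying with index at most $-1$, and for lognormal and heavy-tailed Weibull
laws; see \cite[Chapter 4]{FKZ}. Within each unit interval $F$ is arbitrary.

\begin{theorem} \label{th:subexp}
If (\ref{eq:subexp}) holds, then $(X_n)$ can be coupled with a L\'evy process $L$ so
that
\[
S_n-L(n)=O(\ln n)\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
We construct an infinitely divisible $X^*$ such that $X-X^*$ is bounded, and centered
given $X^*$. Let $R$ be a large integer. The constants $c$, $C$ below do not depend on
$R$. For $k\geq R$ let $P_k$ be the conditional law of $X$ on $[k,k+1)$, and let $m_k$
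be its mean. Write
\[
F=\pi P+\sum_{k\geq R}\frac{f_kP_k+f_{k+2}P_{k+2}}2,
\]
where $P$ is a probability measure on $[0,R+2]$, with mean $\mu$. As $R\to\infty$ we
have $\pi\to1$ and $\mu=o(R)$. The $k$th term of the sum equals
\[
\frac{f_k+f_{k+2}}2\int_0^1\big[(1-\theta)P_k+\theta P_{k+2}\big]\,h_k(\theta)\,\d\theta,
\quad
h_k(\theta)=1+3\,\frac{f_{k+2}-f_k}{f_k+f_{k+2}}\,(2\theta-1),
\]
and $1/2\leq h_k\leq2$ if $R$ is large. So $F$ is a mixture of $P$ and of the laws
$(1-\theta)P_k+\theta P_{k+2}$. Generate $X$ from this mixture, and let $X^*$ be the
mean of the chosen component. Then $|X-X^*|\leq R+3$ and $\E[X-X^*|X^*]=0$.

The law of $X^*$ is $\pi\delta_\mu+g(x)\,\d x$, where $g$ vanishes below $m_R$. Each
$x\geq m_R$ lies in one or two of the intervals $[m_k,m_{k+2})$, $k\geq R$, whose
lengths are between 1 and 3. Therefore
\[
cf_{\lfloor x\rfloor}\leq g(x)\leq Cf_{\lfloor x\rfloor},\quad x\geq m_R .
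\]
For fixed $R_0$, (\ref{eq:subexp}) gives
$f_k^{-1}\sum_{i=R_0}^{k-R_0}f_if_{k-i}\to2\p\{X\geq R_0\}$. It follows that
\[
\varepsilon_R:=\sup_{k\geq2R}\frac1{f_k}\sum_{i=R}^{k-R}f_if_{k-i}\to0,
\quad\text{as }R\to\infty .
\]
Clearly $g*g(y)\leq C\varepsilon_Rf_{\lfloor y\rfloor}$. Put $\rho(x)=g(x+\mu)/\pi$.
Then $\rho*\rho(x)$ vanishes unless $x+2\mu\geq2m_R$. In that case $x+\mu\geq m_R$ for
large $R$, and the last condition in (\ref{eq:subexp}) yields
\[
\rho*\rho(x)\leq C\varepsilon_Rf_{\lfloor x+2\mu\rfloor}
\leq C\varepsilon_Rf_{\lfloor x+\mu\rfloor}\leq C\varepsilon_R\,\rho(x).
\]
Fix $R$ so large that $\rho*\rho\leq\rho$ and $\int\rho<1$. The series
$\sum_{k\geq1}(-1)^{k-1}\rho^{k*}/k$ converges in $L_1$. Its terms decrease in modulus,
so its sum $\ell$ is nonnegative. In terms of Fourier transforms,
\[
\E e^{\i t(X^*-\mu)}=\frac{1+\widehat\rho(t)}{1+\widehat\rho(0)}
=\exp\big\{\widehat\ell(t)-\widehat\ell(0)\big\},
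\]
so $X^*-\mu$ is compound Poisson.

Now apply (\ref{eq:cond2}) with $\omega=X^*$ and $A=X-X^*$, independently on
consecutive blocks of lengths $2^{2^s}$, $s\geq0$. The sequences $(X_i^*)$ and
$(\xi_i')$ are independent, so the variables $X_i^*+\xi_i'$ are the increments of a
L\'evy process. By the Borel--Cantelli lemma the total error in the blocks $0,\ldots,s$
is $O(2^s)$ a.s. If $n$ lies in block $s\geq1$, then $2^s\leq2\log_2n$, and the theorem
follows.
\end{proof}

\section{The classical and the generalized St.~Petersburg game} \label{sect:stp}

\subsection{Lower bound for the error}

In the generalized St.~Petersburg game with parameters $\alpha>0$ and $q\in(0,1)$ the
gain satisfies $\p\{X=q^{-k/\alpha}\}=(1-q)q^{k-1}$, $k\geq1$. Thus $x^\alpha\oF(x)$ is
bounded away from 0 and $\infty$ on $[1,\infty)$. These laws are not subexponential
\cite{BGK}, and for them no L\'evy process improves on Theorem \ref{th:as}. The reason
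is that two large jumps in the same unit interval produce an increment which lies in a
gap of the support of $X$.

\begin{theorem} \label{th:lower}
Let $X$ be a generalized St.~Petersburg variable, or any variable with values in
$\{0,1,4,4^2,\ldots\}$. Assume (\ref{eq:b}) and $\sum_n\oF(b_n)^2=\infty$. Then for
every L\'evy process $L$ and every coupling
\[
\limsup_{n\to\infty}\frac{|S_n-L(n)|}{b_n}=\infty\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Let $\Lambda$ be $\{q^{-k/\alpha}:k\geq1\}$ or $\{0,1,4,\ldots\}$, respectively, and
let $d(y)$ be the distance of $y$ from $\Lambda$. Put $Y_i=L(i)-L(i-1)$ and
$\delta=1/30$. Suppose that the statement is false. After multiplying $b_n$ by a large
constant, which preserves the divergence, the event
\[
\Omega_0=\{|X_i-Y_i|\leq\delta b_i\ \text{ for all }i\}
\]
has probability $\pi>0$. By the second Borel--Cantelli lemma the numbers
$e_n=\p\{d(Y_1)>\delta b_n\}$ are summable.

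Let $N$ and $N'$ be binomial with parameters $(n,u)$ and $(n,u')$, and assume that
$\p\{N'\geq N\}\geq\pi$. Then $u\leq(8/\pi)(u'+1/n)$. Indeed, if $nu\geq8/\pi$, then
$\p\{N<nu/2\}\leq\pi/2$ by Chebyshev's inequality, and so
$\pi/2\leq\p\{N'\geq nu/2\}\leq2u'/u$. On $\Omega_0$, for $i\leq n$ and $x\geq b_n$, the
inequality $X_i>x$ implies $Y_i>x/2$, and $Y_i>x$ implies $X_i>x/2$. Counting
exceedances, we obtain
\[
\oF(x)\leq C\big(\p\{Y_1>x/2\}+n^{-1}\big),\qquad
\p\{Y_1>x\}\leq C\big(\oF(x/2)+n^{-1}\big).
\]
Write $Y_1=Y'+Y''$ with i.i.d.\ terms, and let $n$ be so large that $b_n\geq1$ and
$\p\{|Y''|\leq\delta b_n\}\geq1/2$. Then $\p\{d(Y')>2\delta b_n\}\leq2e_n$, and for all
$x\geq b_n$
\begin{equation} \label{eq:half}
\p\{Y'>x/4\}\geq c\oF(x)-n^{-1},\qquad \p\{Y'>2x\}\leq C\big(\oF(x/2)+n^{-1}\big).
\end{equation}

For $\Lambda=\{0,1,4,\ldots\}$ put $E_1=E_2=(b_n/4,\infty)$. In the St.~Petersburg case
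put $E_1=(b_n/4,Kb_n]$ and $E_2=(K'b_n,\infty)$, where first $K$ and then $K'$ is a
sufficiently large constant. In both cases (\ref{eq:half}) gives
\[
\p\{Y'\in E_s\}\geq c\oF(b_n)-C/n,\quad s=1,2 .
\]
Suppose that $y_s\in E_s$ is within $2\delta b_n$ of a point $z_s\in\Lambda$, $s=1,2$,
and say $z_1\leq z_2$. By the choice of the sets, the next point of $\Lambda$ after
$z_2$ is at least $z_2+2z_1$. Hence $d(z_1+z_2)=z_1$, and
$d(y_1+y_2)\geq(1/4-6\delta)b_n>\delta b_n$. The independence of $Y'$ and $Y''$ now
yields
\[
\sqrt{e_n}\geq c\oF(b_n)-C/n-2e_n .
\]
Thus $\sum_n\oF(b_n)^2<\infty$, which is a contradiction.
\end{proof}

Let $b_n$ satisfy the monotonicity conditions of Theorem \ref{th:as}. Then in every
generalized St.~Petersburg game some L\'evy process attains the error $o(b_n)$ if and
only if
\[
\sum_{n=1}^\infty b_n^{-2\alpha}<\infty .
\]
So the best exponent is $1/(2\alpha)$ for all $\alpha>0$. For $\alpha>2$ the sums are
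asymptotically normal, but by (\ref{eq:KMT}) Brownian motion reaches only the exponent
$1/\alpha$.

Moreover, for any $F$ we may round $|X|$ down to the set $\{0,1,4,\ldots\}$. This
decreases the tail, and it does not affect the convergence of (\ref{eq:series}). Hence
(\ref{eq:series}) is necessary and sufficient for all random walks whose steps have
tail at most $\oF$ to admit an approximation with error $o(b_n)$.

\subsection{Approximation by the semistable limit}

In the classical game the optimal rate is attained by the limit process (\ref{eq:W})
itself.

\begin{theorem} \label{th:stp}
Let $X$ be the classical St.~Petersburg variable, and let $b_n/\sqrt n$ be positive and
nondecreasing. There is a coupling with $S_n-W(n)=o(b_n)$ a.s.\ if and only if
\[
\sum_{n=1}^\infty b_n^{-2}<\infty .
\]
For any such coupling $S_{n,r}-W_r(n)=o(b_n)$ a.s.\ for every $r\geq0$.
\end{theorem}

\begin{proof}
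In view of Theorem \ref{th:lower} and Lemma \ref{lemma:trim}, only the sufficiency needs
a proof. For $n=2^m$ put $\beta_m=b_n/\sqrt n$. Then $\sum_m\beta_m^{-2}<\infty$, and by
monotonicity $\beta_m^2\geq m$ for large $m$. It is enough to couple, for large $m$, $n$
independent copies of $X$ with $n$ independent copies of $Y=W(1)$ so that
\begin{equation} \label{eq:goal}
\p\{\Delta(X,Y)>\delta b_n\}\leq C_\delta\,\beta_m^{-2},\quad\delta>0 .
\end{equation}
Let $l=\lfloor\log_2(\sqrt n/m^2)\rfloor$ and $k=\lfloor\log_2b_n\rfloor$. Then
$k-l\leq C\ln\beta_m$.

Consider a single step. Let $\Gamma_1<\Gamma_2<\ldots$ be the points of a unit rate
Poisson process, and let $N_j$ be their number in $I_j=(2^{-j},2^{1-j}]$. Put
$\chi_j=I(1-e^{-\Gamma_1}\in I_j)$ and $X=\sum_{j\geq1}2^j\chi_j$. The variable
$XI(X\leq2^l)$ is a function $\phi(\Gamma_1)$, and $\phi$ vanishes on $(0,2^{-l}]$. Let
$U$ be the value of $\phi$ at the first point beyond $2^{-l}$. Then $U$ is independent
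of the points in $(0,2^{-l}]$, and $\phi(\Gamma_1)=UI(\Gamma_1>2^{-l})$. Hence
\[
0\leq U\leq2^l,\qquad \E U=e^{2^{-l}}l,\qquad \E U^2=e^{2^{-l}}(2^{l+1}-2).
\]
We can write
\[
X=l+(U-\E U)-R+\sum_{j>l}2^j\chi_j,\qquad Y=l+U'+\sum_{j>l}2^jN_j .
\]
Here $R$ is $UI(\Gamma_1\leq2^{-l})$ minus its mean, so $\E R^2\leq C$. The variable $U'$
is independent of $(N_j)_{j>l}$, centered, and infinitely divisible, with L\'evy measure
$\sum_{j\leq l}2^{-j}\delta_{2^j}$ and no normal component. Thus $\Var U'=2^{l+1}$ and
$\E\exp\{\pm U'/2^l\}\leq e$. If $U''$ is $U'I(|U'|\leq2m2^l)$ minus its mean, then
$\E(U'-U'')^2\leq C4^le^{-m}\leq C$. In particular the standard deviations of $U$ and
$U''$ differ by at most $C$.

Now take $n$ independent Poisson processes. Apply (\ref{eq:Sakh2}) to the copies of
$U-\E U$ and to those of $U''$, and glue the two couplings along the standardized normal
sequence. Together with Doob's inequality this gives
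\[
\|\Delta(U-\E U,U')\|_2+\|\Delta(R,0)\|_2\leq Cm^22^l+C\sqrt n\leq C\sqrt n .
\]
We generate the sequence $(U_i')$ from $(U_i)$ and from independent randomness only, so
that it is independent of the Poisson points in $(0,2^{-l}]$. Then the $Y_i$ are i.i.d.\
with the correct law. By Chebyshev's inequality the terms considered so far obey the
bound in (\ref{eq:goal}).

It remains to handle the centered integer variables $N_j-\chi_j$, $j>l$. If
$\Gamma_2>2^{1-j}$, then $N_j$ and $\chi_j$ indicate that $\Gamma_1$ lies in two
intervals whose endpoints differ by $O(4^{-j})$. Otherwise $|N_j-\chi_j|$ is at most the
number of points in $(0,2^{1-j}]$, which is at least 2. Therefore
\[
\p\{N_j\neq\chi_j\}\leq\E(N_j-\chi_j)^2\leq\E(N_j-\chi_j)^4\leq C4^{-j}.
\]
The probability that $N_j\neq\chi_j$ for some $j>k$ in one of the $n$ steps is at most
$Cn4^{-k}\leq C\beta_m^{-2}$. For $Z=\sum_{l<j\leq k}2^j(N_j-\chi_j)$ Minkowski's
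inequality gives $\|Z\|_2\leq C(k-l)$ and $\E Z^4\leq C4^k$. So
\[
\frac{\E\Delta(Z,0)^4}{b_n^4}\leq C\,\frac{n^2(k-l)^4+n4^k}{b_n^4}
\leq C\,\frac{(\ln\beta_m)^4}{\beta_m^4}+\frac C{\beta_m^2}\leq\frac C{\beta_m^2},
\]
and (\ref{eq:goal}) follows.
\end{proof}

In particular, the exponent $1+\delta$ in (\ref{eq:Berkes}) can be lowered to
$1/2+\delta$, while by Theorem \ref{th:lower} the error $O(\sqrt{n\ln n})$ is impossible
for any L\'evy process. Furthermore, the processes $W(2t)$ and $2W(t)+2t$ have the same
law. Hence, with $\gamma_n=n/2^{\lceil\log_2n\rceil}$,
\[
\frac{W_r(n)}n-\log_2n\stackrel{\mathcal D}{=}
\frac{W_r(\gamma_n)}{\gamma_n}-\log_2\gamma_n .
\]
Thus Theorem \ref{th:stp} is a pathwise version, along the whole sequence, of the limit
theorems for trimmed sums in \cite{BGK}.

\end{document}
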